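\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ah}{\mathbf{A}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\cs}{\circlearrowleft}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Vir}{\mathrm{Vir}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Diff}{Diff}
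\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Wr}{Wr}
\DeclareMathOperator{\sym}{sym}

\title{Classification of the hom-Lie deformations\\ of the Witt and Virasoro algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all formal one-parameter deformations of the Witt and Virasoro algebras in the class of hom-Lie algebras, assuming no grading, locality or multiplicativity. A deformation of the Witt algebra is given by a formal automorphism, a quadratic vector field invariant under it, and a function, and we decide when two such triples are equivalent. The bracket either comes from a twisted derivation or belongs to a new family built on divided difference operators of Askey--Wilson type. The deformations which are hom-Lie algebras in the original sense of Hartwig, Larsson and Silvestrov are exactly the algebras of $\s$-derivations, and they are classified by the conjugacy class of $\s$. Every deformation of the Witt algebra has a central extension deforming the Virasoro algebra, with an essentially unique cocycle, and every deformation of the Virasoro algebra arises in this way. In contrast, a finite-dimensional simple Lie algebra of rank at least two can only be twisted by automorphisms and scalars.
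\end{abstract}

\tableofcontents

\section{Introduction}

Many deformed symmetry algebras of mathematical physics are obtained by taking the formula for the commutator of two vector fields and replacing the derivative in it by a difference operator. The result is no longer a Lie algebra, but it often satisfies a twisted Jacobi identity. One would like to know whether this is one recipe among many, or whether the twisted identity forces the recipe. In this article we answer the question for the Witt and Virasoro algebras, where it first arose.

The Witt algebra $W$ is the space $A=\C[t,t^{-1}]$ with the bracket
\begin{equation}\label{eq:witt}
[a,b]=ab'-a'b ,
\end{equation}
where the prime stands for $\partial=d/dt$. As a Lie algebra it has no non-trivial formal deformations \cite{Fi,Sch}. Hartwig, Larsson and Silvestrov \cite{HLS} deformed it by means of $\s$-derivations, that is, operators with $\Delta(ab)=\Delta(a)b+\s(a)\Delta(b)$, using the bracket $\s(a)\Delta(b)-\s(b)\Delta(a)$. Their basic example is the $q$-deformed Witt algebra. Its bracket $\mu$ satisfies
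\begin{equation}\label{eq:homjac}
\mu(\alpha a,\mu(b,c))+\mu(\alpha b,\mu(c,a))+\mu(\alpha c,\mu(a,b))=0,
\end{equation}
where $\alpha$ is proportional to $\id+\varsigma$ for an algebra endomorphism $\varsigma$, and they called such structures hom-Lie algebras. Since \cite{MS1} the name has covered every skew-symmetric $\mu$ satisfying \eqref{eq:homjac} for a linear map $\alpha$. We use this wider meaning, and refer to the first one as the \emph{original sense}.

Our main result is a list of all formal deformations of $W$ as a hom-Lie algebra. Let $w,g\in hA[[h]]$, and put $\ph=\exp(w\partial)$ and $\s=\exp(\sqrt g\,\partial)$. The operators
\[
M=\frac{\s+\s^{-1}}2,\qquad D=\frac{\s-\s^{-1}}{2\sqrt g}
\]
involve no square roots. We show that if $wg'=2w'g$, then
\begin{equation}\label{eq:intro}
\mu(a,b)=M(\ph a)\,D(\ph b)-D(\ph a)\,M(\ph b)
\end{equation}
satisfies \eqref{eq:homjac} for a family of maps $\alpha$ indexed by a function $f$ (Theorem \ref{thm:model}). We then prove that \emph{every} deformation of $W$ is equivalent to one of these (Theorem \ref{thm:main}), and we find all equivalences between them (Theorem \ref{thm:equiv}). The moduli set is the set of triples $(\ph,g,f)$ modulo formal changes of the coordinate.

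When $g$ is a square, \eqref{eq:intro} is the bracket of a twisted derivation. When it is not, $\ph$ must be the identity, $\s$ is two-valued, and $D$ is a divided difference operator (Theorem \ref{thm:three}). The choice $g=h^2(t^2-1)$ gives a hom-Lie algebra attached to the Askey--Wilson operator (Example \ref{ex:AW}). For the original notion we obtain an exact converse to the construction of \cite{HLS}: the deformations of $W$ are the algebras of $\s$-derivations and nothing else (Theorem \ref{thm:original}). None of this happens for finite-dimensional simple Lie algebras of higher rank (Theorem \ref{thm:rank}).

The Virasoro algebra is the central extension $\Vir=W\oplus\C\cc$ defined by the Gelfand--Fuks cocycle
\begin{equation}\label{eq:GF}
\omega_{GF}(a,b)=\Res(a'b''-a''b'),
\end{equation}
where $\Res$ is the coefficient of $t^{-1}$. In Section \ref{sec:vir} we prove that a hom-Lie deformation of $\Vir$ cannot destroy the centre, and that $\omega_{GF}$ survives every deformation of $W$ in essentially one way (Theorems \ref{thm:viruniq} and \ref{thm:virexist}). Apart from the central component of $\alpha$, which does not enter \eqref{eq:homjac}, the two algebras therefore have the same deformations.

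Earlier work has produced examples or has kept part of the structure fixed. Twisted Jacobi identities for $q$-deformed Witt algebras go back to the physics literature, see \cite{AS}, and characterizations of the quantum Witt algebra were given in \cite{Liu}. The construction of \cite{HLS} was extended in \cite{LS}, and to $(\s,\tau)$-derivations in \cite{ELMS}. Twisting a Lie algebra by an endomorphism is due to Yau \cite{Yau}. The deformation problem that we solve was set up by Makhlouf and Silvestrov \cite{MS2}. They studied $\mathfrak{sl}_2$ (see also \cite{Zhu}) and observed that the $q$-deformed Witt algebra is a formal deformation whose linear term is not a cocycle of their cohomology. The cohomology theories of \cite{AEM,Sh} keep $\alpha$ fixed, and for $(W,\id)$ they reduce to Lie algebra cohomology. The opposite problem, with the bracket fixed and $\alpha$ unknown, is solved for $W$ and the other simple graded Lie algebras of finite growth in \cite{XL}, for affine algebras in \cite{MZ}, and for finite-dimensional simple Lie algebras in characteristic other than $2$ and $3$ in \cite{SZZ}. Pairs of operators like $M$ and $D$ are classical in the theory of orthogonal polynomials \cite{AW,Mag}, but we have not found the bracket \eqref{eq:intro} with non-square $g$ in the literature.

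When $\mu$ and $\alpha$ vary together, the usual obstruction calculus does not give the answer. Every infinitesimal deformation of $W$ extends to second order (Remark \ref{rem:second}), although most of them extend to no formal deformation. We proceed instead as follows. We show that the linearized identity forces arbitrary cochains to be differential operators up to equivalence. We then weigh powers of $h$ against the order of these operators. This turns the condition $wg'=2w'g$ into the unsolvability of one functional equation for hyperbolic functions. The only non-elementary facts that we quote are
\begin{equation}\label{eq:known}
H^2(W,W)=0,\qquad H^2(W,\C)=\C\,[\omega_{GF}],
\end{equation}
for algebraic cochains with no continuity condition (see \cite{Fi} and \cite{Sch}), and the standard theory of finite-dimensional simple Lie algebras.

Our classification concerns formal deformations in one parameter. It would be of interest to describe the non-reduced structure of the deformation space, to treat vector fields on other curves, and to develop the representation theory of the Askey--Wilson algebra of Example \ref{ex:AW}.

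\section{General theory}

\subsection{Formal hom-Lie deformations}

Let $L$ be a complex Lie algebra with bracket $\mu_0=[\cdot,\cdot]$. All maps on $L[[h]]$ are $\C[[h]]$-linear in each argument, and $\cs$ denotes summation over the cyclic permutations of three arguments. For an alternating bilinear map $\mu$ and a linear map $\alpha$ put
\[
\Jac(\mu,\alpha)(a,b,c)=\cs_{a,b,c}\,\mu(\alpha a,\mu(b,c)).
\]

\begin{dfn}[\cite{MS2}]
A \emph{deformation} of $L$ is a pair $(\mu,\alpha)$ on $L[[h]]$ with $(\mu,\alpha)\equiv(\mu_0,\id)$ modulo $h$ and $\Jac(\mu,\alpha)=0$. A linear map $\Psi\equiv\id$ modulo $h$ \emph{transports} $(\mu,\alpha)$ to $\big(\Psi\mu(\Psi^{-1}\cdot,\Psi^{-1}\cdot),\Psi\alpha\Psi^{-1}\big)$. It is then called an \emph{equivalence} between the two pairs.
\end{dfn}

Let $C^p$ be the space of all alternating $p$-linear maps $L^p\to L$, and let $\delta$ be the Chevalley--Eilenberg differential. Thus
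\begin{align*}
\delta\gamma(a,b)&=[a,\gamma b]+[\gamma a,b]-\gamma[a,b],\\
\delta\nu(a,b,c)&=\cs_{a,b,c}\big([a,\nu(b,c)]+\nu(a,[b,c])\big)
\end{align*}
for $\gamma\in C^1$ and $\nu\in C^2$. Define
\[
\Theta\gamma(a,b,c)=\cs_{a,b,c}[\gamma a,[b,c]],\qquad \cL(\nu,\gamma)=\delta\nu+\Theta\gamma .
\]
The following two observations hold modulo $h^{k+1}$, for $k\geq1$ and any pair congruent to $(\mu_0,\id)$ modulo $h$.
\begin{itemize}
\item[(D1)] Adding $h^k(\nu,\gamma)$ to the pair adds $h^k\cL(\nu,\gamma)$ to $\Jac$.
\item[(D2)] Transport by $\id+h^k\psi+\cdots$ adds $h^k(-\delta\psi,0)$ to the pair.
\end{itemize}
The cochain $\Theta\gamma$ is the cup product of $\gamma$ and $\mu_0$ with respect to the bracket, and $\delta\mu_0=0$. The Leibniz rule for the cup product gives
\begin{equation}\label{eq:cup}
\delta\Theta\gamma(x,y,z,u)=\cs_{x,y,z}\Big([\delta\gamma(x,y),[z,u]]+[\delta\gamma(z,u),[x,y]]\Big).
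\end{equation}

\subsection{A bracket on divided differences}

From now on $L=W$ unless otherwise stated, and $\Ah=A[[h]]$. For $g\in h\Ah$ let
\[
B_g=\Ah\oplus\eps\Ah,\qquad \eps^2=g .
\]
We write $\langle X\rangle$ for the coefficient of $\eps$ in $X\in B_g$. The formulas
\[
v(a)=\eps a'\quad(a\in\Ah),\qquad v(\eps)=\tfrac12g'
\]
define a derivation of $B_g$ with $v^2B_g\subseteq hB_g$. Hence $\s=\exp v$ and $\tau=\exp(-v)$ are automorphisms of $B_g$. They are conjugate under the involution $\eps\mapsto-\eps$. On $\Ah$ we have $v^2=\Lambda:=g\partial^2+\frac12g'\partial$, so that
\[
\s a=Ma+\eps Da,\qquad M=\sum_{j\geq0}\frac{\Lambda^j}{(2j)!},\qquad D=\partial\sum_{j\geq0}\frac{\Lambda^j}{(2j+1)!}.
\]
Similarly $\s(\eps f)=Qf+\eps Pf$ for $f\in\Ah$, where every term of $Q$ and of $P-\id$ contains $g$ or a derivative of $g$.

For $X,Y\in B_g$ put $\{X,Y\}=\{X,Y\}_g=\langle\tau(X)\s(Y)\rangle$, and for $a,b,f\in\Ah$ define
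\begin{equation}\label{eq:mbeta}
\begin{split}
m_g(a,b)&=\{a,b\}=Ma\cdot Db-Da\cdot Mb,\\
\beta_{g,f}(a)&=\{\eps f,a\}=Pf\cdot Ma-Qf\cdot Da .
\end{split}
\end{equation}
Using the involution, and writing $F=\eps f$, we get
\begin{equation}\label{eq:twoeps}
2\eps\{a,b\}=\tau a\,\s b-\s a\,\tau b,\qquad 2\eps\{F,a\}=\tau F\,\s a+\s F\,\tau a .
\end{equation}
For operators $X_1,X_2,X_3$ let $\det(X_1,X_2,X_3)$ be the determinant with rows $(X_ia,X_ib,X_ic)$. In particular $\Wr=\det(1,\partial,\partial^2)$ is the Wronskian.

\begin{lem}\label{lem:key}
For all $u,f,a,b,c\in\Ah$ we have $\cs_{a,b,c}\big\{u\{\eps f,a\},\,u\{b,c\}\big\}=0$.
\end{lem}
\begin{proof}
The left hand side is $h$-adically continuous in $g$, so we may assume $g\neq0$. Then $\eps$ is not a zero-divisor, and we compute in the total ring of fractions of $B_g$. Put $U=u/2\eps$, $X=u\{F,a\}$ and $Y=u\{b,c\}$. By \eqref{eq:twoeps},
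\begin{align*}
\tau X&=\tau U\,(\tau^2F\cdot a+F\,\tau^2a), & \s Y&=\s U\,(b\,\s^2c-\s^2b\cdot c),\\
\s X&=\s U\,(F\,\s^2a+\s^2F\cdot a), & \tau Y&=\tau U\,(\tau^2b\cdot c-b\,\tau^2c).
\end{align*}
Determinants with two equal rows vanish, so
\[
\cs(\tau X\,\s Y-\s X\,\tau Y)=\s U\,\tau U\,F\big(\det(\tau^2,1,\s^2)-\det(\s^2,\tau^2,1)\big)=0 .
\]
The left hand side is $2\eps\cs\{X,Y\}$.
\end{proof}

Let $G=\{\exp(w\partial)\mid w\in h\Ah\}$ be the group of $\C[[h]]$-algebra automorphisms of $\Ah$ which are congruent to $\id$ modulo $h$. For $\ph\in G$ put $J_\ph=(\ph t)'$, so that $(\ph a)'=J_\ph\,\ph(a')$. The group acts on quadratic vector fields by
\[
\ph_*g=\ph(g)/J_\ph^2 .
\]
If $\ph=\exp(w\partial)$, then $\ph_*$ is the exponential of $g\mapsto wg'-2w'g$. Therefore
\begin{equation}\label{eq:adm}
\ph_*g=g\quad\Longleftrightarrow\quad wg'=2w'g .
\end{equation}

\begin{dfn}
A \emph{triple} is an element $(\ph,g,f)$ of $G\times h\Ah\times(1+h\Ah)$. It is \emph{admissible} if \eqref{eq:adm} holds. To any triple we attach the pair $W(\ph,g,f)=(\mu,\alpha)$ given by
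\[
\mu(a,b)=m_g(\ph a,\ph b),\qquad \alpha(a)=\beta_{g,f}(\ph a).
\]
\end{dfn}

\begin{thm}\label{thm:model}
If $(\ph,g,f)$ is admissible, then $W(\ph,g,f)$ is a deformation of $W$.
\end{thm}
\begin{proof}
We derive some formulas which hold for every triple. For a multilinear map $X$ on $\Ah$ write $X^\ph=\ph X(\ph^{-1}\cdot,\dots,\ph^{-1}\cdot)$, and put
\[
E(m,\beta)(a,b,c)=\cs_{a,b,c}\,m\big(\beta^\ph a,m^\ph(b,c)\big).
\]
Then
\begin{equation}\label{eq:E}
\Jac\big(m(\ph\cdot,\ph\cdot),\beta\ph\big)(a,b,c)=E(m,\beta)(\ph^2a,\ph^2b,\ph^2c).
\end{equation}
Let $J=J_\ph$ and $\tilde g=\ph_*g$. The rule $\eps\mapsto J\eps$ extends $\ph$ to an isomorphism $B_g\to B_{\tilde g}$. It commutes with $v$: on $\Ah$ this is the chain rule, and on $\eps$ it follows by differentiating $\ph(g)=J^2\tilde g$. Hence $\{\ph X,\ph Y\}_{\tilde g}=J\ph\{X,Y\}_g$, which gives
\begin{equation}\label{eq:conj}
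m_g^\ph=J^{-1}m_{\tilde g},\qquad \beta_{g,f}^\ph=J^{-1}\beta_{\tilde g,J\ph(f)} .
\end{equation}
By Lemma \ref{lem:key} for $\tilde g$, with $u=J^{-1}$, we obtain
\begin{equation}\label{eq:defect}
E(m_g,\beta_{g,f})(a,b,c)=\cs_{a,b,c}\,(m_g-m_{\tilde g})\big(\beta_{g,f}^\ph a,\,m_g^\ph(b,c)\big).
\end{equation}
This vanishes when $\tilde g=g$. Clearly $W(\ph,g,f)\equiv(\mu_0,\id)$ modulo $h$.
\end{proof}

\subsection{The linearized Jacobi identity}

A cochain is \emph{differential} if it is a finite sum of terms $q\,a_1^{(i_1)}\cdots a_p^{(i_p)}$ with $q\in A$. Such a term has \emph{weight} $i_1+\dots+i_p-p+1$ and \emph{symbol} $q\,x_1^{i_1}\cdots x_p^{i_p}$. The weight of a cochain, or of a pair of cochains, is the largest weight of its terms. A non-zero alternating cochain with $p\geq1$ has weight at least $0$. Under substitution, weights add at most, and the parts of top weight multiply. For instance, for $X(Y(a),Z(b,c))$ the rule on symbols is $X(x,y+z)Y(x)Z(y,z)$.

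Let $K_n^p\subset C^p$ consist of the differential cochains with constant coefficients all of whose terms have weight $n$. We identify them with their symbols. Both $\delta$ and $\Theta$ preserve $K_n=\bigoplus_pK_n^p$. The first lemma is a variant of the standard contraction by the Euler field \cite{Fu}.

\begin{lem}\label{lem:exact}
The complexes $K_n$, and the complex of all differential cochains, are exact in degrees $p\geq1$.
\end{lem}
\begin{proof}
For a cochain $X$ put $(\vartheta X)(a_0,\dots,a_p)=\sum_i(-1)^ia_iX(a_0,\dots,\hat a_i,\dots,a_p)$. Since $[a,qb]=q[a,b]+q'ab$, we have
\begin{equation}\label{eq:q}
\delta(qX)=q\,\delta X+q'\,\vartheta X\qquad(q\in A).
\end{equation}
The complex $K_0$ is spanned by $\id$ and $\mu_0=\delta\id$, so it is exact. Let $n\geq1$ and $X\in K_n^p$. Write $i_a$ for insertion of $a$ in the first argument. Then $i_tX=t\,i_1X+RX$ with $RX\in K_n^{p-1}$. The element $1\in W$ acts on $X$ by zero, and $t\in W$ acts by $-n$. Cartan's formula and \eqref{eq:q} therefore give
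\[
-nX=\delta i_tX+i_t\delta X=(\delta R+R\delta)X+\Pi X,\qquad \Pi=\vartheta\, i_1 .
\]
From $i_1\vartheta+\vartheta i_1=\id$ we get $\Pi^2=\Pi$. So $n+\Pi$ maps cocycles to coboundaries and is annihilated by a polynomial with non-zero constant term. Hence $K_n$ is exact.

The last term of \eqref{eq:q} has lower weight than $qX$. Thus the top part of a differential cocycle of weight $n$ is a cocycle in $A\otimes K_n$, and induction on the weight finishes the proof.
\end{proof}

The next lemma is the reason why no locality assumption is needed.

\begin{lem}\label{lem:local}
Let $\gamma$ be any linear map $A\to A$. If $\delta\Theta\gamma$ is differential, then $\gamma$ is a differential operator.
\end{lem}
\begin{proof}
Let $\Diff$ be the ring of differential operators on $A$. We work in the $\Diff$-bimodule $\End A/\Diff$. Let $\Gamma(z)$ be the class of the commutator $[\ad z,\gamma]$. Fix $x,y,z$ in \eqref{eq:cup} and regard it as an operator in $u$. Since $\delta\gamma(z,\cdot)=[\ad z,\gamma]+\ad(\gamma z)$, we get
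\[
\cs_{x,y,z}\,\ad([x,y])\,\Gamma(z)=0 .
\]
Put $e_i=t^{i+1}$ and $\theta=t\partial-1$. Then $[e_i,e_j]=(j-i)e_{i+j}$, $\ad e_i=t^i(\theta-i)$ and $\theta t^k=t^k(\theta+k)$. With $\Gamma(e_k)=t^k\Gamma_k$ the relation becomes
\[
\cs_{i,j,k}\,(j-i)(\theta+k-i-j)\,\Gamma_k=0 .
\]
The three coefficients sum to zero, so we may replace $\Gamma_k$ by $\Gamma_k-\Gamma_0$. For $k\neq0$ write this difference as $kH_k$. Taking $i=0$ gives
\[
(\theta+k-j)H_k=(\theta-k+j)H_j\qquad(j,k\neq0).
\]
Let $j,k,l$ be distinct and non-zero, and put $d_1=k-j$, $d_2=l-k$, $d_3=j-l$. Using the last relation three times, we find $\prod_i(\theta+d_i)H_j=\prod_i(\theta-d_i)H_j$. Since $d_1+d_2+d_3=0$, this says that $2d_1d_2d_3H_j=0$. So all $H_j$ vanish, and $\Gamma(z)=z\Gamma(1)$ for all $z\in A$.

As $\ad z=z\partial-z'$, the last equation reads $[z,\gamma]\partial\equiv[z',\gamma]$ modulo $\Diff$, where the brackets are commutators of operators. Put $Y=[t,\gamma]$. For $z=t$ we get $Y\partial\equiv0$. For $z=t^2$ we get
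\[
2Y\equiv(tY+Yt)\partial\equiv Y(\partial t-1)\equiv-Y .
\]
Hence $Y\in\Diff$, and $Y=[t,X]$ for some $X\in\Diff$. Then $\gamma-X$ commutes with $t$, so it is multiplication by an element of $A$.
\end{proof}

We now turn to symbols. If $S_1,S_2$ are alternating power series in two variables and $C$ is a series in one variable, then the value of $\cs_{x,y,z}S_1(x,y+z)C(x)S_2(y,z)$ at $x=0$ is
\begin{equation}\label{eq:zero}
C(0)S_1(0,y+z)S_2(y,z)-S_1(y,z)\big(C(y)S_2(0,z)+C(z)S_2(0,y)\big).
\end{equation}

\begin{lem}\label{lem:kernel}
If $n\geq3$ and $(\nu,\gamma)\in K_n^2\oplus K_n^1$ satisfies $\cL(\nu,\gamma)=0$, then $\gamma=0$.
\end{lem}
\begin{proof}
Write $\gamma(x)=\gamma_0x^n$ and $\nu(0,y)=\nu_0y^{n+1}$. Apply \eqref{eq:zero} to $S_1=S_2=y-x+\zeta\nu$ and $C=1+\zeta\gamma$, where $\zeta^2=0$. The coefficient of $\zeta$, divided by $z-y$, gives
\[
\nu_0\big((y+z)^{n+1}-y^{n+1}-z^{n+1}\big)=\gamma_0(y^nz+yz^n).
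\]
The coefficient of $y^2z^{n-1}$ shows that $\nu_0=0$. Hence $\gamma_0=0$.
\end{proof}

For $w_1,g_1,f_1\in A$ let $T(w_1,g_1,f_1)\in C^2\oplus C^1$ be the coefficient of $h$ in $W(\exp(hw_1\partial),hg_1,1+hf_1)$. The map $T$ is linear. For any triple and $k\geq1$:
\begin{itemize}
\item[(D3)] Adding $h^k(w_1,g_1,f_1)$ to $(w,g,f)$ adds $h^kT(w_1,g_1,f_1)$ to the pair $W(\exp(w\partial),g,f)$, modulo $h^{k+1}$.
\end{itemize}
By \eqref{eq:mbeta}, the contributions of $f_1$, $w_1$ and $g_1$ to $T$ have weights $0$, $1$ and $2$, with top symbols
\begin{equation}\label{eq:T}
f_1\cdot(0,\,1),\qquad w_1\cdot(y^2-x^2,\,x),\qquad g_1\cdot\big(\tfrac16(y-x)^3,\,\tfrac12x^2\big).
\end{equation}
Each contribution lies in $\ker\cL$, by Theorem \ref{thm:model} and (D1). Moreover, the second component of $T$ is a bijection from $A^3$ onto the differential operators of order at most two.

For each $n$ choose a complement $N_n$ to $\ker\cL$ in $K_n^2\oplus K_n^1$, and put $\cN=\bigoplus_nA\,N_n$.

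\begin{prop}\label{prop:split}
\emph{(a)} If $0\neq Z\in\cN$, then $\cL Z$ is non-zero and has the same weight as $Z$.

\emph{(b)} Let $(\nu,\gamma)\in C^2\oplus C^1$ be such that $\cL(\nu,\gamma)$ is differential. Then
\[
(\nu,\gamma)=Z+T(w_1,g_1,f_1)+(\delta\psi,0)
\]
for some $Z\in\cN$, $w_1,g_1,f_1\in A$ and $\psi\in C^1$.
\end{prop}
\begin{proof}
On parts of top weight $\cL$ is $A$-linear, and it is injective on $N_n$. This proves (a).

In (b), the cochain $\delta\Theta\gamma=\delta\cL(\nu,\gamma)$ is differential, so $\gamma$ is differential by Lemma \ref{lem:local}. Then $\delta\nu$ is a differential cocycle. By Lemma \ref{lem:exact} it equals $\delta\nu'$ for a differential $\nu'$, and $\nu-\nu'$ is a coboundary by \eqref{eq:known}. So we may assume that $(\nu,\gamma)$ is differential, of weight $n$ say. The space $K_n^1$ is spanned by $\partial^n$. By Lemmas \ref{lem:exact} and \ref{lem:kernel}, the kernel of $\cL$ in $K_n^2\oplus K_n^1$ is spanned by $(\delta\partial^n,0)$ together with, if $n\leq2$, the constant symbol of weight $n$ in \eqref{eq:T}. We can therefore lower the weight by subtracting terms of the three stated kinds, and we conclude by induction.
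\end{proof}

\subsection{The classification theorem}

\begin{thm}\label{thm:main}
Every deformation of the Witt algebra is equivalent to $W(\ph,g,f)$ for an admissible triple $(\ph,g,f)$.
\end{thm}

The admissibility will come from the following lemma.

\begin{lem}\label{lem:obstr}
Put $S(x,y)=\sinh(y-x)$, $C(x)=\cosh x$ and
\[
\dot S(x,y)=(y-x)\cosh(y-x)-\sinh(y-x).
\]
Suppose that $\eta\in\C$, an alternating formal power series $N(x,y)$ and a formal power series $\Gamma(x)$ satisfy
\begin{multline}\label{eq:functional}
\cs_{x,y,z}\Big((\eta\dot S+N)(x,y+z)\,C(x)\,S(y,z)\\
+S(x,y+z)\big(\Gamma(x)S(y,z)+C(x)N(y,z)\big)\Big)=0 .
\end{multline}
Then $\eta=0$.
\end{lem}
\begin{proof}
Apply \eqref{eq:zero} to the series $S+\zeta(\eta\dot S+N)$, $C+\zeta\Gamma$ and $S+\zeta N$, where $\zeta^2=0$. In the coefficient of $\zeta$ the two terms containing $N(y,z)$ cancel. After division by $S(y,z)$ we are left with
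\begin{multline*}
\eta\sinh(y+z)\,H(z-y)=X(y+z)-\Gamma(y)\sinh z-\Gamma(z)\sinh y\\
-N(0,z)\cosh y-N(0,y)\cosh z ,
\end{multline*}
where $X$ is a series in one variable and
\[
H(d)=d\coth d-1=\frac{d^2}{3}-\frac{d^4}{45}+\frac{2d^6}{945}-\cdots .
\]
The operator $(\partial_z-\partial_y)(\partial_y^2-1)(\partial_z^2-1)$ kills the right hand side. It sends the left hand side to $2\eta\sinh(y+z)\,(H^{(5)}-4H''')(z-y)$. The linear terms of $H^{(5)}$ and $-4H'''$ are both positive, so $H^{(5)}-4H'''\neq0$. Hence $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $(\mu,\alpha)$ be a deformation.

\emph{Step 1: a normal form.} We claim that, after an equivalence,
\begin{equation}\label{eq:normal}
\mu=(m_g+\nu)(\ph\cdot,\ph\cdot),\qquad\alpha=(\beta_{g,f}+\gamma)\ph ,
\end{equation}
where $(\ph,g,f)$ is a triple, not yet known to be admissible, and $Z=(\nu,\gamma)=\sum_{k\geq1}h^kZ_k$ with all $Z_k\in\cN$.

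Suppose that data have been found for which \eqref{eq:normal} holds modulo $h^k$. Let $(\mu^\circ,\alpha^\circ)$ be the right hand sides, and write $(\mu,\alpha)\equiv(\mu^\circ,\alpha^\circ)+h^kY$ modulo $h^{k+1}$. All coefficients of $(\mu^\circ,\alpha^\circ)$ are differential. By (D1), $-\cL Y$ is the coefficient of $h^k$ in $\Jac(\mu^\circ,\alpha^\circ)$, so it is differential too. Decompose $Y$ by Proposition \ref{prop:split}(b). We absorb the three summands by changing $Z_k$, by (D3) and by (D2), respectively. Now \eqref{eq:normal} holds modulo $h^{k+1}$. The changes made at this stage are trivial modulo $h^k$, so the process converges and the claim follows.

By \eqref{eq:E} we have
\begin{equation}\label{eq:Ezero}
E(m_g+\nu,\beta_{g,f}+\gamma)=0 .
\end{equation}
In Steps 2--4 we assume that $\tilde g=\ph_*g$ differs from $g$, and derive a contradiction. Write
\[
g=h^\rho g_\rho+\cdots,\qquad g-\tilde g=h^{\rho+r}\eta+\cdots,
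\]
where $g_\rho,\eta\in A$ are non-zero. Both $\rho$ and $r$ are at least $1$.

\emph{Step 2: a filtration.} For $s\geq0$ let $\cF^s$ consist of the series $X=\sum h^kX_k$ of differential cochains in which $X_k$ has weight at most $2(k-s)/\rho$ for every $k$. (If this bound is negative, then $X_k=0$.) Let $\sym_sX$ be the sum over $k$ of the symbols of the terms of $X_k$ of weight exactly $2(k-s)/\rho$. This is a formal power series in the symbol variables, with coefficients in $A$. It vanishes if $X\in\cF^{s'}$ with $s'>s$. Under substitution the indices $s$ add and these series multiply.

If $X\in\cF^s$, then $X^\ph-X\in\cF^{s+1}$. Indeed, $X\mapsto X^\ph$ is the exponential of
\[
X\mapsto w\partial\circ X-\sum_iX(\dots,w\partial a_i,\dots),
\]
which does not raise the weight and is divisible by $h$.

Consider the parts of $m_g$ and $\beta_{g,f}$ that are homogeneous of degree $j$ in $g$ and its derivatives. By \eqref{eq:mbeta} they have weight at most $2j$, and their symbols of weight $2j$ are $g^j(y-x)^{2j+1}/(2j+1)!$ and $fg^jx^{2j}/(2j)!$. They are divisible by $h^{j\rho}$, and the corresponding part of $m_g-m_{\tilde g}$ is divisible by $h^{j\rho+r}$. Hence $m_g,\beta_{g,f}\in\cF^0$ and $m_g-m_{\tilde g}\in\cF^r$. With $\kappa^2=g_\rho$ we have
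\begin{equation}\label{eq:syms}
\begin{gathered}
\sym_0m_g=\frac{\sinh\kappa(y-x)}{\kappa},\qquad \sym_0\beta_{g,f}=\cosh\kappa x,\\
\sym_r(m_g-m_{\tilde g})=\eta\,\frac{\partial}{\partial(\kappa^2)}\,\frac{\sinh\kappa(y-x)}{\kappa}.
\end{gathered}
\end{equation}
In particular $E(m_g,\beta_{g,f})\in\cF^r$, by \eqref{eq:defect}.

\emph{Step 3: $\nu$ and $\gamma$ lie in $\cF^r$.} Suppose that this holds for the truncation $(\bar\nu,\bar\gamma)=\sum_{j<k}h^jZ_j$. Then $E(m_g+\bar\nu,\beta_{g,f}+\bar\gamma)\in\cF^r$ by Step 2. By \eqref{eq:Ezero}, its coefficient of $h^k$ is $-\cL Z_k$. So $\cL Z_k$ has weight at most $2(k-r)/\rho$. By Proposition \ref{prop:split}(a) the same is true of $Z_k$, and the claim follows by induction.

\emph{Step 4: the contradiction.} Expand \eqref{eq:Ezero} and apply $\sym_r$. Terms with two or more factors among $\nu,\nu^\ph,\gamma^\ph$ lie in $\cF^{2r}$ and contribute nothing. The term $E(m_g,\beta_{g,f})$ is given by \eqref{eq:defect}. In all remaining terms the superscript $\ph$ may be dropped. Evaluate the coefficients at a point $t_0\in\C^*$ with $g_\rho(t_0)\eta(t_0)\neq0$, and divide the variables $x,y,z$ by $\kappa$. By \eqref{eq:syms} we obtain \eqref{eq:functional}, with $N$ and $\Gamma$ coming from $\sym_r\nu$ and $\sym_r\gamma$, and with the constant $\eta(t_0)/2\kappa^2\neq0$ in place of $\eta$. This contradicts Lemma \ref{lem:obstr}.

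\emph{Step 5: conclusion.} The triple is thus admissible, and $E(m_g,\beta_{g,f})=0$. If $Z\neq0$, then by \eqref{eq:Ezero} its first non-zero coefficient lies in $\ker\cL$. This is impossible by Proposition \ref{prop:split}(a). So $(\mu,\alpha)=W(\ph,g,f)$.
\end{proof}

\begin{cor}\label{cor:inf}
The equivalence classes of deformations of $W$ modulo $h^2$ are in bijection with $A^3$ through $T$. The class of $T(w_1,g_1,f_1)$ extends to a formal deformation if and only if $w_1g_1'=2w_1'g_1$.
\end{cor}
\begin{proof}
The first assertion follows from (D1), (D2) and Proposition \ref{prop:split}, since the second component of $T$ is injective. The condition is necessary because it is the coefficient of $h^2$ in \eqref{eq:adm}. If it holds, then $(\exp(hw_1\partial),hg_1,1+hf_1)$ is admissible.
\end{proof}

\begin{remark}\label{rem:second}
Direct expansion gives, for $p\in A$,
\begin{equation}\label{eq:theta}
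\Theta(p)=0,\qquad\Theta(p\partial)=-2p\Wr,\qquad\Theta(p\partial^2)=-(p\Wr)'.
\end{equation}
For the triple $(\exp(hw_1\partial),hg_1,1+hf_1)$, the coefficient of $h^2$ in \eqref{eq:defect} is $\frac23\eta\Wr'$ with $\eta=2w_1'g_1-w_1g_1'$. This equals $-\frac23\Theta(\eta\partial^2-\frac12\eta'\partial)$ and so lies in the image of $\cL$. Thus the quadratic obstruction vanishes identically, although the integrable classes form a proper quadratic cone.
\end{remark}

\subsection{Equivalence of deformations}

For $x\in\Ah$ the element $\mathrm{Nm}_g(x)=\s(x)\tau(x)$ of $B_g$ lies in $\Ah$. If $x$ is a unit, then
\begin{equation}\label{eq:norm}
\{xa,xb\}=\mathrm{Nm}_g(x)\{a,b\},\qquad\{F,xa\}=\mathrm{Nm}_g(x)\{F/x,a\}.
\end{equation}
Given $\psi\in G$ and a triple $(\ph,g,f)$, put $\tilde\ph=\psi\ph\psi^{-1}$ and $\tilde g=\psi_*g$. The equation
\begin{equation}\label{eq:u}
u=J_\psi\,\mathrm{Nm}_{\tilde g}(\tilde\ph u)
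\end{equation}
has a unique solution $u\in1+h\Ah$, because its coefficient of $h^k$ has the form $u_k=2u_k+(\text{terms in }u_1,\dots,u_{k-1})$. Define
\[
\psi\cdot(\ph,g,f)=\big(\tilde\ph,\ \tilde g,\ J_\psi\,\psi(f)\,\tilde\ph(u)\big).
\]

\begin{thm}\label{thm:equiv}
Let $\mathsf p$ be an admissible triple. For every $\psi\in G$, the map $a\mapsto u\psi(a)$ is an equivalence from $W(\mathsf p)$ to $W(\psi\cdot\mathsf p)$. Every equivalence from $W(\mathsf p)$ to a deformation $W(\mathsf p')$ is of this form, and then $\mathsf p'=\psi\cdot\mathsf p$. Consequently the equivalence classes of deformations of $W$ are in bijection with the $G$-orbits of admissible triples.
\end{thm}
\begin{proof}
By \eqref{eq:conj} and \eqref{eq:norm}, the map $u\psi$ transports the bracket and the twisting map of $W(\mathsf p)$ to
\[
\frac{u}{J_\psi\,\mathrm{Nm}_{\tilde g}(\tilde\ph u)}\,\{\tilde\ph a,\tilde\ph b\}_{\tilde g}
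\quad\text{and}\quad
\frac{u}{J_\psi\,\mathrm{Nm}_{\tilde g}(\tilde\ph u)}\,\{\eps J_\psi\psi(f)\tilde\ph(u),\tilde\ph a\}_{\tilde g}.
\]
By \eqref{eq:u} this is $W(\psi\cdot\mathsf p)$.

Conversely, let $\Phi=\id+h^k\Phi_k+\cdots$ be an equivalence from $W(\mathsf p)$ to $W(\mathsf p')$. By (D2) the twisting maps agree modulo $h^{k+1}$. By (D3) and the injectivity of the second component of $T$, so do the triples. Hence so do the brackets, and $\delta\Phi_k=0$. By \eqref{eq:cup} and Lemmas \ref{lem:local} and \ref{lem:exact}, $\Phi_k=\ad x$ for some $x\in A$.

For $\psi=\exp(h^kx\partial)$ we have $u\equiv1-h^kx'$, so $u\psi\equiv\Phi$ modulo $h^{k+1}$. We divide $\Phi$ by this equivalence and repeat. In the limit we find $\Phi=u_1\psi$ for some $\psi\in G$ and $u_1\in1+h\Ah$. Let $u$ be given by \eqref{eq:u} for this $\psi$. Multiplication by $u_1/u$ is an equivalence from $W(\psi\cdot\mathsf p)$ to $W(\mathsf p')$. If $u_1\neq u$, its first non-trivial coefficient is a non-zero multiplication operator of the form $\ad x$, which is impossible. So $u_1=u$, and $\mathsf p'=\psi\cdot\mathsf p$ because the twisting map determines the triple. It also follows that $\psi\cdot\mathsf p$ defines a group action, and the last assertion follows from Theorem \ref{thm:main}.
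\end{proof}

\section{Examples}

\subsection{Twisted derivations and divided differences}

Let $(\ph,g,f)$ be admissible, with $\ph=\exp(w\partial)$.

Suppose first that $g=0$. Then $\mu(a,b)=[\ph a,\ph b]$ and $\alpha=f\ph$. The map $\bar\ph=J_\ph^{-1}\ph$ is a Lie algebra automorphism of $W[[h]]$. Multiplication by the solution $u\in1+h\Ah$ of $u=J_\ph^{-2}\ph(u)^2$ transports $\mu$ to the Yau twist $\bar\ph\circ[\cdot,\cdot]$, and $\alpha$ to $\bar\ph$ multiplied by a function.

Suppose next that $g=p^2$, where $0\neq p\in A[[h^{1/n}]]$ for some $n$. The homomorphism $\eps\mapsto p$ carries $v$ to $p\partial$, and \eqref{eq:adm} says that $p\partial$ commutes with $w\partial$. With $\s_\pm=\exp((w\pm p)\partial)$, formula \eqref{eq:twoeps} gives
\begin{equation}\label{eq:st}
\mu(a,b)=\s_-(a)\Delta(b)-\s_-(b)\Delta(a),\qquad\Delta=\frac{\s_+-\s_-}{2p}.
\end{equation}
Here $\Delta$ is a $(\s_-,\s_+)$-derivation. This is a bracket of the kind considered in \cite{HLS,ELMS}.

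Finally, if $w\neq0$, then \eqref{eq:adm} says that $(g/w^2)'=0$. So $g$ is $w^2$ times an element of $\C((h))$, and we are in one of the two cases above. Being zero, and being a square, are properties of $g$ which $G$ preserves. Together with Theorems \ref{thm:main} and \ref{thm:equiv}, this proves the following.

\begin{thm}\label{thm:three}
Every deformation of $W$ is equivalent to a deformation of exactly one of the following types, and the type is unchanged when a root of $h$ is adjoined.
\begin{itemize}
\item[\emph{(I)}] $g=0$: a Yau twist, with the twisting map multiplied by a function.
\item[\emph{(II)}] $g$ is a non-zero square in some $A[[h^{1/n}]]$: the bracket \eqref{eq:st} of a $(\s_-,\s_+)$-derivation, for two distinct commuting automorphisms $\s_\pm$.
\item[\emph{(III)}] $g$ is a square in no $A[[h^{1/n}]]$, and $\ph=\id$: the divided difference bracket $Ma\cdot Db-Da\cdot Mb$, with the twisting map $\beta_{g,f}$.
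\end{itemize}
\end{thm}

\begin{example}\label{ex:AW}
Take $\ph=\id$, $g=h^2(t^2-1)$ and $f=1$. This is of type (III). Substitute $t=\cosh s$ and $\eps=h\sinh s$. Then $\s$ is the shift $s\mapsto s+h$, and $D$ is the Askey--Wilson operator \cite{AW} multiplied by $(\sinh h)/h$. For the Chebyshev polynomials $T_n=\cosh ns$ and $U_{n-1}=\sinh ns/\sinh s$, formula \eqref{eq:twoeps} gives
\begin{align*}
\mu(T_m,T_n)&=\frac{\sinh((n-m)h)}{2h}\,U_{m+n-1}+\frac{\sinh((m+n)h)}{2h}\,U_{n-m-1},\\
\alpha(T_n)&=\tfrac12\cosh((n-1)h)\,U_n-\tfrac12\cosh((n+1)h)\,U_{n-2}.
\end{align*}
The structure constants are entire functions of $h$. So these formulas make $\C[t]$ a hom-Lie algebra for every complex value of $h$. At $h=0$ it is the Lie algebra of polynomial vector fields on the line.
\end{example}

\subsection{hom-Lie algebras in the original sense}

Call a deformation $(\mu,\alpha)$ \emph{original} if $\varsigma=2\alpha-\id$ is a homomorphism for $\mu$. These are the deformations of $W$ within the class defined in \cite{HLS}.

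Let $\psi=\exp(2w\partial)\in G$ with $w\neq0$. Then $\Delta=(\psi-\id)/2w$ is a $\psi$-derivation of $\Ah$. Define $W_\psi$ by
\begin{equation}\label{eq:Wpsi}
\mu(a,b)=\psi(a)\Delta(b)-\psi(b)\Delta(a)=\frac{a\,\psi b-\psi a\cdot b}{2w},\qquad
\varsigma(a)=\frac{\psi^{-1}(w)}{w}\,\psi(a),
\end{equation}
and let $W_{\id}$ be the undeformed algebra. Note that $\psi^{-1}(w)/w=J_{\psi^{-1}}\in1+h\Ah$, because $\psi$ commutes with $w\partial$. Substitution shows that $\varsigma$ is a homomorphism for $\mu$. Putting $\eps\mapsto w$ in \eqref{eq:twoeps}, we see that
\begin{equation}\label{eq:Wpsi2}
\big(\mu,\tfrac12(\id+\varsigma)\big)=W\big(\ph,\ w^2,\ \ph^{-1}(w)/w\big),\qquad\ph=\exp(w\partial).
\end{equation}
Thus $W_\psi$ is an original deformation.

\begin{example}
For $w=ht/2$ we have $\psi(t)=qt$ with $q=e^h$. The elements $d_n=-h\,t^{n+1}/(q^2-q)$ satisfy
\[
\mu(d_n,d_m)=\frac{q^n-q^m}{q-1}\,d_{n+m},\qquad\varsigma(d_n)=q^nd_n .
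\]
This is the $q$-deformed Witt algebra of \cite{HLS}.
\end{example}

\begin{thm}\label{thm:original}
Every original deformation of $W$ is equivalent to $W_\psi$ for some $\psi\in G$. Two deformations $W_\psi$ and $W_{\psi'}$ are equivalent if and only if $\psi$ and $\psi'$ are conjugate in $G$.
\end{thm}
\begin{proof}
We show that if $W(\ph,g,f)$ is original, then it equals $W_{\ph^2}$. Both assertions then follow from Theorems \ref{thm:main} and \ref{thm:equiv}, since equivalences preserve originality and squaring is a bijection of $G$.

The map $\varsigma$ commutes with $\alpha$, so it is an equivalence of $W(\ph,g,f)$ with itself. By Theorem \ref{thm:equiv} it has the form $u\psi$. We use the linear independence of distinct homomorphisms from $\Ah$ to a field.

If $g=0$, then $2f\ph=\id+u\psi$. Hence $\ph=\psi=\id$. Then $u=1$ by \eqref{eq:u}, and $f=1$.

If $g\neq0$, choose a square root $p$ of $g$ in a field containing $\Ah$, and let $\pi$ be the homomorphism on $B_g$ with $\pi(\eps)=p$. By \eqref{eq:twoeps},
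\[
p\,(\id+u\psi)=\pi(\tau F)\,\pi\s\ph+\pi(\s F)\,\pi\tau\ph .
\]
The two homomorphisms on the right are distinct, because $\s t-\tau t=2\eps Dt$ and $Dt$ is a unit. Their coefficients are non-zero, because $\s F\,\tau F=g(Pf)^2-(Qf)^2\neq0$. So one of them is the inclusion of $\Ah$, and after changing the sign of $p$ we may assume that it is $\pi\tau\ph$. Then $Mt-p\,Dt=\ph^{-1}t$, so $p\in\Ah$, and in fact $p\in h\Ah$ since $p^2=g$. Now $\pi\tau=\exp(-p\partial)$ on $\Ah$, whence $p=w$ and $g=w^2$. Comparing the coefficients of the inclusion gives $w=\pi(\s F)=\ph(wf)$. This is the triple in \eqref{eq:Wpsi2}.
\end{proof}

\subsection{Simple Lie algebras of higher rank}

Let $\fg$ be a finite-dimensional simple complex Lie algebra of rank at least two, with Cartan subalgebra $\fh$ and root vectors $e_a$. We determine all $\gamma\in\End\fg$ with $\delta\Theta\gamma=0$. The root space argument is modelled on those used for the stronger equation $\Theta\gamma=0$ in \cite{JL,MZ}.

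The solutions form a $\fg$-submodule containing $\ad\fg\oplus\C\id$. Every simple submodule of $\End\fg$ has a non-zero vector of weight zero, since its weights lie in the root lattice. To show that there are no further solutions, we may therefore assume that $\gamma\fh\subseteq\fh$ and $\gamma e_a=\gamma_ae_a$. Put $B=\delta\gamma$. Then $B(\fh,\fh)=0$ and $B(H,e_a)=a(\gamma H)e_a$ for $H\in\fh$.

On the arguments $(H,H',e_a,e_{-a})$, formula \eqref{eq:cup} gives
\[
a(\gamma H)a(H')=a(\gamma H')a(H).
\]
So every root is an eigenvector of the transpose of $\gamma|_\fh$. If $a$, $b$ and $a+b$ are roots, their eigenvalues coincide. The Dynkin diagram is connected, so $\gamma|_\fh$ is a scalar. We subtract it and assume $\gamma|_\fh=0$.

On the arguments $(e_a,e_b,e_c,H)$, formula \eqref{eq:cup} now gives
\begin{equation}\label{eq:roots}
\cs_{a,b,c}\;c(H)\,[B(e_a,e_b),e_c]=0 .
\end{equation}
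Take $b=-a$, a root $c\neq\pm a$ not orthogonal to $a$, and $H$ with $a(H)=0\neq c(H)$. We find $\gamma_{-a}=-\gamma_a$, that is, $B(e_a,e_{-a})=0$. Next let $a+b+c=0$. Then $B(e_a,e_b)=(\gamma_a+\gamma_b+\gamma_c)[e_a,e_b]$, and cyclically. Choose $H$ with $a(H)=0\neq c(H)$. The elements $[[e_a,e_b],e_c]$ and $[[e_c,e_a],e_b]$ are non-zero multiples of two independent coroots, so \eqref{eq:roots} gives $\gamma_a+\gamma_b+\gamma_c=0$. Hence $B=0$, and $\gamma$ is an inner derivation.

\begin{thm}\label{thm:rank}
Let $\fg$ be a finite-dimensional simple complex Lie algebra of rank at least two. Every deformation of $\fg$ is equivalent to $(\ph\circ[\cdot,\cdot],\,s\ph)$, where $\ph=\exp(\ad x)$, $x\in h\fg[[h]]$ and $s\in1+h\C[[h]]$.
\end{thm}
\begin{proof}
These pairs are deformations. Suppose that a given deformation differs from one of them by $h^k(\nu,\gamma)$ modulo $h^{k+1}$. Then $\cL(\nu,\gamma)=0$, so $\delta\Theta\gamma=0$ and $\gamma\in\ad\fg\oplus\C\id$. By changing $x$ and $s$ in order $k$ we arrange that $\gamma=0$. Then $\nu$ is a cocycle, hence a coboundary by Whitehead's lemma, and (D2) removes it. Induction on $k$ completes the proof.
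\end{proof}

\section{Deformations of the Virasoro algebra}\label{sec:vir}

Let $(\mu,\alpha)$ be a deformation of $W$. A \emph{cocycle} of $(\mu,\alpha)$ is an alternating bilinear form $\omega\colon\Ah\times\Ah\to\C[[h]]$ with
\begin{equation}\label{eq:cocycle}
\cs_{a,b,c}\,\omega(\alpha a,\mu(b,c))=0 ,
\end{equation}
as in \cite{HLS}. It is a \emph{Virasoro cocycle} if $\omega\equiv\omega_{GF}$ modulo $h$. Let $x\mapsto\bar x$ be the projection $\Vir[[h]]\to\Ah$. Given a Virasoro cocycle, and any linear form $\ell$ on $\Vir[[h]]$ which reduces modulo $h$ to the coefficient of $\cc$, the formulas
\begin{equation}\label{eq:hat}
\hat\mu(x,y)=\mu(\bar x,\bar y)+\omega(\bar x,\bar y)\,\cc,\qquad\hat\alpha(x)=\alpha(\bar x)+\ell(x)\,\cc
\end{equation}
define a deformation of $\Vir$.

\subsection{Uniqueness}

\begin{thm}\label{thm:viruniq}
Every deformation of $\Vir$ is equivalent to \eqref{eq:hat} with $(\mu,\alpha)=W(\ph,g,f)$, for an admissible triple whose $G$-orbit is uniquely determined. Any two Virasoro cocycles of $(\mu,\alpha)$ are related by $\omega'=s\omega+\lambda\circ\mu$, with $s\in1+h\C[[h]]$ and $\lambda\colon\Ah\to h\C[[h]]$ linear. Up to a change of $\ell$, they define equivalent deformations.
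\end{thm}
\begin{proof}
Let $(\hat\mu,\hat\alpha)$ be a deformation of $\Vir$. Suppose that, modulo $h^k$, the element $\cc$ is central and $\hat\alpha\cc\in\C[[h]]\cc$. This is true for $k=1$. Modulo $h^{k+1}$ write
\[
\hat\mu(\cc,\cdot)\equiv h^kX,\qquad\hat\alpha\cc\equiv s\cc+h^kz,
\]
with $X\in\End\Vir$, $z\in W$ and $s\in1+h\C[[h]]$. Identity \eqref{eq:homjac} for $(\cc,a,b)$ gives $\delta X(a,b)=[z,[a,b]]$. Apply $\delta$ and project to $W$. By the Jacobi identity and \eqref{eq:theta},
\[
0=\cs_{a,b,c}[a,[z,[b,c]]]=-\Theta(\ad z)=2z\Wr .
\]
So $z=0$, and $X$ is a derivation of $\Vir$ which kills $\cc$. The induced derivation of $W$ is $\ad x$ for some $x\in W$, by Lemmas \ref{lem:local} and \ref{lem:exact}. The derivation $X-\ad x$ has central values, so it vanishes on $[\Vir,\Vir]=\Vir$. Transport by the map which fixes $W$ and sends $\cc-h^kx$ to $\cc$. Our supposition now holds modulo $h^{k+1}$.

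In the limit $\C[[h]]\cc$ is central and stable under $\hat\alpha$. It is the whole centre, because $W$ has trivial centre. The quotient is a deformation of $W$, whose class depends only on that of $(\hat\mu,\hat\alpha)$. Equivalences of the quotient lift to $\Vir[[h]]$, so the first assertion follows from Theorems \ref{thm:main} and \ref{thm:equiv}.

The forms $\lambda\circ\mu$ are cocycles, and the first non-zero coefficient of any cocycle is an ordinary $2$-cocycle of $W$. By \eqref{eq:known}, we can therefore find $s$ and $\lambda$ with $\omega'=s\omega+\lambda\circ\mu$ order by order, starting from $s\equiv1$ and $\lambda\equiv0$. The required equivalence is $a\mapsto a+\lambda(a)\cc$, $\cc\mapsto s\cc$.
\end{proof}

\subsection{Existence}

We first construct a cocycle with poles and then show that the poles can be removed. Let $\mathbb K=\C(t)$. We consider multilinear differential expressions in $a,b,c$ with coefficients in $\mathbb K$, and write $\doteq$ for equality modulo total derivatives. Integration by parts removes all derivatives from one chosen argument, and the resulting normal form is unique. If the coefficients lie in $A$, so do those of the normal form, and an expression $\doteq0$ has zero residue for all arguments in $A$. Put
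\[
\Omega_j(a,b)=a^{(j)}b^{(j+1)}-a^{(j+1)}b^{(j)} .
\]
The normal form of $p\,\Omega_j$ is $2(-1)^jp\,a\,b^{(2j+1)}$ plus terms of lower order. A skew-adjoint operator has odd order. Hence every bilinear expression which is skew modulo total derivatives is $\doteq\sum_jp_j\Omega_j$ for unique $p_j\in\mathbb K$.

\begin{lem}\label{lem:poles}
Let $\Omega=\sum_{j=1}^dp_j\Omega_j$ with $p_j\in\mathbb K$. If $\cs_{a,b,c}\Omega(a,[b,c])$ is $\doteq$ an expression with coefficients in $A$, then all $p_j$ lie in $A$.
\end{lem}
\begin{proof}
The symbol of top degree of the normal form is a non-zero constant times $p_d\cs_{x,y,z}x^{2d+1}(z-y)$, restricted to the plane $x+y+z=0$. At $(1,2,-3)$ the cyclic sum equals $4\cdot2^{2d+1}-3^{2d+1}-5$, which is non-zero for $d\geq2$. So in that case $p_d\in A$, and we may subtract $p_d\Omega_d$. For $d=1$,
\[
\cs_{a,b,c}\,p_1\Omega_1(a,[b,c])=-p_1\Wr'\doteq p_1'\Wr .
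\]
The symbol of $\Wr$ does not vanish on the plane, so $p_1'\in A$. A pole of $p_1$ in $\C^*$ would be a pole of $p_1'$. Hence $p_1\in A$.
\end{proof}

\begin{thm}\label{thm:virexist}
Every deformation of $W$ has a Virasoro cocycle.
\end{thm}
\begin{proof}
The property is preserved by equivalences, so by Theorem \ref{thm:main} it is enough to treat $W(\ph,g,f)$. Write $m=m_g$ and $\beta=\beta_{g,f}$. We shall find a series $\Omega\equiv\Omega_1$ modulo $h$ of skew expressions with coefficients in $A$ such that
\begin{equation}\label{eq:loc}
\cs_{a,b,c}\,\Omega(\beta a,m(b,c))\doteq0 .
\end{equation}
Substituting $\ph a,\ph b,\ph c$ then shows that $\omega=\Res\Omega$ satisfies \eqref{eq:cocycle}.

If $g=0$, then $\beta=f$ and $m=[\cdot,\cdot]$. For $\Omega=p\,\Omega_1$ the left hand side of \eqref{eq:loc} is
\[
p\,(3f'\Wr-f\Wr')\doteq(4pf'+p'f)\Wr ,
\]
so we can take $p=f^{-4}$.

Now let $g\neq0$, and extend the coefficients to $\mathbb K((h))[\eps]$. Here $\eps$ and $F=\eps f$ are invertible. Power series in $v$ converge, since $v^2$ raises the order in $h$. The expression $\langle vX\rangle$ is a total derivative for every $X$, so $\langle X\cdot vY\rangle\doteq-\langle vX\cdot Y\rangle$. Put
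\[
V=\frac{\s F\,\tau F}{\eps},\qquad
\Omega^\circ(a,b)=\Big\langle\frac aV\cdot\tanh(v)\Big(\frac bV\Big)\Big\rangle .
\]
The form $\Omega^\circ$ is skew modulo total derivatives because $\tanh$ is odd. Write $\hat a=a/F$, and similarly for $b$ and $c$. By \eqref{eq:twoeps},
\[
\frac{\beta a}{V}=\cosh(v)\hat a,\qquad
\frac{m(b,c)}{V}=\tfrac12\big(\tau\hat b\,\s\hat c-\s\hat b\,\tau\hat c\big).
\]
Therefore
\[
\Omega^\circ(\beta a,m(b,c))\doteq-\tfrac14\big\langle(\s\hat a-\tau\hat a)(\tau\hat b\,\s\hat c-\s\hat b\,\tau\hat c)\big\rangle .
\]
The cyclic sum of the right hand side is a difference of two determinants with repeated rows. So $\Omega^\circ$ satisfies \eqref{eq:loc}. By Lemma \ref{lem:key}, so does $\lambda m$ for every $\lambda\in\mathbb K((h))$.

We next find the behaviour as $h\to0$. We have $V=\eps V_1$, where
\[
V_1=(Pf)^2-(Qf)^2/g\in1+h\mathbb K[[h]].
\]
With $\tilde a=a/(gV_1)$ and $\tilde b=b/(gV_1)$ we get $a/V=\eps\tilde a$ and
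\[
\Omega^\circ(a,b)=\tilde a\,\big(1-\tfrac13\Lambda+\cdots\big)\big(g\tilde b'+\tfrac12g'\tilde b\big).
\]
The first term is $\doteq\lambda_0[a,b]$ with $\lambda_0=1/(2gV_1^2)$. The second has coefficients in $\mathbb K[[h]]$, and modulo $h$ it is $-\frac13ab'''$ plus terms of lower order. The remaining terms are divisible by $h$.

The difference $\lambda_0m-\lambda_0[\cdot,\cdot]$ also has coefficients in $\mathbb K[[h]]$. Modulo $h$ its top symbol is $\frac1{12}(y-x)^3$, so its normal form begins with $\frac23ab'''$. It follows that $\Omega^\circ-\lambda_0m$ is $\doteq$ a series with coefficients in $\mathbb K[[h]]$ whose constant term has the form $\frac12\Omega_1+p_0\Omega_0$.

Since $m\equiv\Omega_0$ modulo $h$, we can choose $\lambda_1\in\mathbb K[[h]]$, order by order, so that
\[
2\big(\Omega^\circ-(\lambda_0+\lambda_1)m\big)\doteq\Omega=\Omega_1+\sum_{k\geq1}h^k\Omega^{(k)},
\]
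where each $\Omega^{(k)}$ is a $\mathbb K$-linear combination of the $\Omega_j$ with $j\geq1$. This $\Omega$ satisfies \eqref{eq:loc}. The coefficient of $h^k$ in \eqref{eq:loc} expresses $\cs\,\Omega^{(k)}(a,[b,c])$ through the lower coefficients of $\Omega$ and the coefficients of $m$ and $\beta$. By induction and Lemma \ref{lem:poles}, every $\Omega^{(k)}$ has its coefficients in $A$.
\end{proof}

\begin{remark}
The denominator $\cosh v$ in $\Omega^\circ$ is the counterpart of the factor $1+q^m$ in the denominator of the $q$-deformed Virasoro cocycle of \cite{HLS}.
\end{remark}

Combining Theorems \ref{thm:equiv}, \ref{thm:viruniq} and \ref{thm:virexist}, we arrive at the following description.

\begin{cor}
Passing to the quotient by the centre gives a bijection between the deformations of the Virasoro algebra, taken up to equivalence and up to the choice of the central component $\ell$ of the twisting map, and the $G$-orbits of admissible triples.
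\end{cor}

\end{document}
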